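\documentclass[12pt, reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[left=3.2cm, right=3.2cm]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\newcommand{\NN}{\mathbb{N}^+}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\dd}{\mathsf{d}}

\title{A greedy construction of sumsets with prescribed density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Leonetti proved that, if an infinite set $B$ of positive integers satisfies a
certain sparseness condition, then every $\alpha\in[0,1]$ is the asymptotic
density of $A+B$ for some set $A$ of density zero. We replace his probabilistic
proof with a greedy rule and three counting arguments. The new proof needs only
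the weaker assumption $|B\cap[1,2x]|\sim|B\cap[1,x]|$. We also give short
proofs of his two other main results, in stronger forms: one can have
$\dd(A)=\dd(A+B)=\alpha$ as soon as $|B\cap[1,x]|=o(\log x)$, whereas for each
$\omega(x)\to\infty$ there is a set $B$ with $|B\cap[1,x]|=O(\omega(x)\log x)$
such that no sumset $A+B$ has a density in $(0,1)$.
\end{abstract}

\maketitle

\section{Introduction and Main results}

For a subset $X$ of the positive integers $\NN$ and a real $x\ge0$, write
$X(x):=|X\cap[1,x]|$. The lower and upper asymptotic densities of $X$ are
$$
\underline{\dd}(X):=\liminf_{x\to\infty}\frac{X(x)}{x}
\quad\text{and}\quad
\overline{\dd}(X):=\limsup_{x\to\infty}\frac{X(x)}{x},
$$
and $\dd(X)=\alpha$ means that both are equal to $\alpha$. As usual,
$A+B:=\{a+b: a\in A,\ b\in B\}$. Whenever $B\subseteq\NN$ is infinite, its
elements are denoted by $b_1<b_2<\cdots$.

Faisant, Grekos, Pandey, and Somu \cite{FGPS} showed that $\dd(A+B)$ can be
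prescribed arbitrarily when $B$ is a given nonempty finite set, and they asked
what happens when $B$ is infinite. Chu \cite{Chu} raised the question for sets
with $b_{n+1}/b_n\to\infty$. Leonetti answered it by means of the following
theorem, which is the first main result of his paper
\cite[Theorem 1.2]{Leo}.

\begin{thm}[Leonetti]\label{thm:leonetti}
Let $B\subseteq\NN$ be infinite. Assume that some map $r:\NN\to\NN$ satisfies
$r(k)<k$ for $k\ge2$ and $r(k)=o(k)$, and that
$$
E_r:=\NN\cap\bigcup_{k\ge2}\,[b_k,\,b_k+b_{k-r(k)})
$$
has density $0$. Then, given $\alpha\in[0,1]$, one can find $A\subseteq\NN$
with $\dd(A)=0$ and $\dd(A+B)=\alpha$.
\end{thm}

The proof in \cite{Leo} is the only earlier one that we know. It first shows
that $B$ grows faster than every polynomial. It then takes $A$ at random,
estimates the expected size of the sumset, and concludes with the inequalities
of McDiarmid and Hoeffding and the Borel--Cantelli lemma. The case $\alpha=1$
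is taken from a theorem of Lorentz \cite{Lor}.

Our main purpose is to give a proof which needs none of these ingredients. One
deterministic rule produces $A$ for every $\alpha\in[0,1]$, and it is analyzed
by counting alone. In fact, the rule gives more.

\begin{thm}\label{thm:main}
Let $B\subseteq\NN$ be an infinite set such that
\begin{equation}\label{eq:slow}
\lim_{x\to\infty}\frac{B(2x)}{B(x)}=1.
\end{equation}
Then, given $\alpha\in[0,1]$, one can find a nonempty $A\subseteq\NN$ with
$\dd(A)=0$ and $\dd(A+B)=\alpha$. If $\alpha<1$, one can also require that
$A(x)=O(x/B(x))$.
\end{thm}

The rule is to accept $n$ when the sumset is not ahead of its target at $n$
\emph{and} the translate $n+B$ covers many new integers. Each half has a
precedent. The greedy algorithm of \cite{FGPS} keeps $(A+B)(n)\le\alpha n$ for
all $n$; its authors note in their Question 3 that they could not get the
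matching lower bound for infinite $B$. Choosing translates which cover many
new integers, and finding them by double counting, is the idea of Lorentz
\cite{Lor}. What makes the proof short is to impose the two tests together.
Condition \eqref{eq:slow} itself is familiar from the work of Narkiewicz
\cite{Nar} on exact additive complements.

Theorem \ref{thm:leonetti} follows from Theorem \ref{thm:main} in a few lines,
and the latter applies to strictly more sets.

\begin{example}
Fix $\beta\in(1,2)$ and let $B:=\{\lfloor e^{(\log n)^\beta}\rfloor:n\in\NN\}$.
Then $B(x)\sim e^{(\log x)^{1/\beta}}$, so \eqref{eq:slow} holds. However,
$b_{k+1}-b_k=b_kk^{-1+o(1)}$ and $b_{\lfloor k/2\rfloor}=b_kk^{-o(1)}$. Thus
every $r(k)=o(k)$ satisfies $b_{k-r(k)}>b_{k+1}-b_k$ for large $k$, which
makes $E_r$ cofinite.
\end{example}

Condition \eqref{eq:slow} is also easy to check. The next corollary contains
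\cite[Theorems 1.4 and 1.8]{Leo} and, in particular, the answer to Chu's
question.

\begin{cor}\label{cor:growth}
The conclusion of Theorem \ref{thm:main} holds for an infinite set
$B\subseteq\NN$ in each of the following cases\textup{:}
\begin{enumerate}[label={\rm (\roman*)}]
\item\label{it:lac} $\liminf_n b_{n+q}/b_n>1$ for some $q\in\NN$\textup{;}
\item\label{it:log} $n\log(b_{n+1}/b_n)\to\infty$ as $n\to\infty$.
\end{enumerate}
\end{cor}

The two remaining main results of \cite{Leo} admit short proofs as well. These
are independent of the proof of Theorem \ref{thm:main}. The first result
\cite[Theorem 1.9]{Leo} gives $\dd(A)=\dd(A+B)=\alpha$ under the assumption
$\limsup_x B(x)\log\log x/\log x<1$. We weaken this assumption.

\begin{thm}\label{thm:log}
Let $B\subseteq\NN$ be a nonempty set with $B(x)=o(\log x)$. Then, given
$\alpha\in[0,1]$, one can find a nonempty $A\subseteq\NN$ with
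$\dd(A)=\dd(A+B)=\alpha$.
\end{thm}

The second result \cite[Theorem 1.10]{Leo} exhibits a set with
$B(x)=O(x^{2/3+\varepsilon})$ for which $\dd(A+B)$ can only be $0$ or $1$. We
reduce the size of this example far enough to show that the growth rate in
Theorem \ref{thm:log} is essentially optimal.

\begin{thm}\label{thm:counter}
Let $\omega$ be a real function with $\omega(x)\to\infty$ as $x\to\infty$.
There is an infinite set $B\subseteq\NN$ such that $B(x)\le\omega(x)\log x$
for all large $x$, and such that, for every $A\subseteq\NN$,
$$
\underline{\dd}(A+B)>0\quad\Longrightarrow\quad\overline{\dd}(A+B)=1.
$$
\end{thm}

A threshold of a similar kind, close to $\log x$, was found by Ruzsa
\cite{Ruz} for essential components. We do not know whether $B(x)=O(\log x)$
is enough for $\dd(A+B)$ to take every value in $[0,1]$.

\section{Proof of Theorems \ref{thm:leonetti} and \ref{thm:main}}

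\begin{proof}[Proof of Theorem \ref{thm:main}]
By iterating \eqref{eq:slow}, we have $B(\varepsilon x)\sim B(x)$ for each
fixed $\varepsilon\in(0,1)$. Set
$$
w(x):=(1-\alpha)B(x)+\alpha\sqrt{B(x)}.
$$
The function $w$ is nondecreasing and unbounded, $w\le B$, and we have
$w(2x)\sim w(x)$ and $w(x)/B(x)\to1-\alpha$. (The square root matters only
when $\alpha=1$.)

We go through $n=1,2,\ldots$ in order. Let $S_n:=(A\cap[1,n-1])+B$ be the
sumset built so far, and let $T_n:=(n+B)\cap[1,2n]$. We put $n$ in $A$ if and
only if
\begin{enumerate}[label={\rm (\alph*)}]
\item\label{it:a} $S_n(n)\le\alpha n$, and
\item\label{it:b} $|T_n\setminus S_n|\ge w(n)$.
\end{enumerate}
Note that $1\in A$, because $S_1=\emptyset$ and $|T_1|=B(1)\ge w(1)$. Write
$S:=A+B$. The sets $S$ and $S_n$ agree on $[1,n]$, so \ref{it:a} says that
$S(n)\le\alpha n$.

\medskip

\textbf{Step 1: the size of $A$.}
The sets $T_a\setminus S_a$, for $a\in A$, are pairwise disjoint, and they lie
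in $[1,2x]$ when $a\le x$. Hence \ref{it:b} gives
$$
\bigl(A(x)-A(x/2)\bigr)\,w(x/2)\le2x.
$$
Choose $x_0$ so that $w(x)\le\frac32w(x/2)$ for $x>x_0$. For these $x$,
$$
A(x)w(x)\le\tfrac32A(x/2)w(x/2)+3x.
$$
Let $C:=\max\{12,w(x_0)\}$. The inequality $A(x)w(x)\le Cx$ is trivial for
$x\le x_0$, and it passes from $x/2$ to $x>x_0$ since $\frac34C+3\le C$. It
therefore holds for all $x$. Consequently $\dd(A)=0$, and $A(x)B(x)=O(x)$ if
$\alpha<1$.

\medskip

\textbf{Step 2: the upper density of $S$.}
We claim that $\overline{\dd}(S)\le\alpha$, so we may assume that $\alpha<1$.
Fix $\varepsilon\in(0,1)$. Given $N\in\NN$, let $M:=\max(A\cap[1,N])$. By
\ref{it:a}, we have $S(M)\le\alpha M$. A sum $a+b\in(M,N]$, with $a\in A$ and
$b\in B$, has $a\le M$. So it lies in $(M,M+\varepsilon N]$ unless
$\varepsilon N<b\le N$. Therefore
$$
S(N)\le\alpha N+\varepsilon N+A(N)\bigl(B(N)-B(\varepsilon N)\bigr).
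$$
The last term is $o(A(N)B(N))$, which is $o(N)$ by Step 1. Letting
$N\to\infty$ and then $\varepsilon\to0$ proves the claim.

\medskip

\textbf{Step 3: the lower density of $S$.}
Fix $\varepsilon\in(0,1)$. Given $N\in\NN$, now let $M$ be the largest integer
in $[0,N]$ with $S(M)\ge\alpha M$. Every integer $n\in(M,N]$ satisfies
\ref{it:a}. So either $n\in A$, in which case $T_n\subseteq S$, or \ref{it:b}
fails. In both cases $|T_n\setminus S|\le w(N)$.

Let $H$ be the set of integers in $(M+2\varepsilon N,N]$ which are not in $S$.
If $h\in H$ and $b\in B\cap[1,\varepsilon N]$, then $n:=h-b$ lies in $(M,N]$
and exceeds $b$, so that $h\in T_n\setminus S$. Counting the pairs $(h,b)$
gives
$$
|H|\,B(\varepsilon N)\le\sum_{M<n\le N}|T_n\setminus S|\le(N-M)\,w(N).
$$
Since $w(N)/B(\varepsilon N)\to1-\alpha$, we get
$|H|\le(1-\alpha)(N-M)+o(N)$. Hence
$$
N-S(N)\le(1-\alpha)M+2\varepsilon N+|H|\le(1-\alpha)N+2\varepsilon N+o(N).
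$$
Thus $\underline{\dd}(S)\ge\alpha$, and so $\dd(S)=\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:leonetti}]
As in \cite{Leo}, observe that the $k$th interval of $E_r$ lies in $[1,2b_k]$,
whence $b_{k-r(k)}\le E_r(2b_k)=o(b_k)$. For large $x$ and $k:=B(2x)$, it
follows that $b_{k-r(k)}\le b_k/2\le x$. Hence
$B(x)\ge k-r(k)=(1-o(1))B(2x)$, and Theorem \ref{thm:main} applies.
\end{proof}

\section{Proof of Corollary \ref{cor:growth}}

We check \eqref{eq:slow}. Write $k:=B(x)$ and $\ell:=B(2x)$. If $\ell>k$, then
$b_\ell<2b_{k+1}$. In case \ref{it:lac}, there is $t\in\NN$ such that
$b_{n+tq}\ge2b_n$ for all large $n$, so $\ell\le k+tq$ for large $x$. In case
\ref{it:log}, fix $K>0$. If $x$ is large and $\ell>k$, then
$$
\log2>\sum_{k<n<\ell}\log\frac{b_{n+1}}{b_n}
\ge\sum_{k<n<\ell}\frac Kn\ge K\log\frac{\ell}{k+1}.
$$
In both cases $\ell/k\to1$ as $x\to\infty$. \qed

\section{Proof of Theorem \ref{thm:log}}

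We construct a function which is equidistributed modulo $1$ and which hardly
changes when an element of $B$ is added to its argument. As in
\cite[Lemma 7.1]{Leo}, the pigeonhole principle provides a suitable frequency
at each scale. In \cite{Leo} the frequency is switched inside a long gap of
$B$. We switch gradually instead, so that no gaps are needed.

Let $\|\cdot\|$ denote the distance to the nearest integer. For $j\in\NN$, use
Bertrand's postulate to pick a prime $p_j\in(2^{2^j},2^{2^j+1})$, and set
$$
B_j:=B\cap\bigl[1,2^{2^{j+6}}\bigr]
\quad\text{and}\quad
Q_j:=\bigl\lfloor2^{2^j/(|B_j|+1)}\bigr\rfloor.
$$
The $p_j$ are distinct and odd, and $Q_j\to\infty$ because $|B_j|=o(2^j)$.
Divide the torus $(\mathbb{R}/\ZZ)^{B_j}$ into $Q_j^{|B_j|}<p_j$ cubes of side
$1/Q_j$. Two of the points $(ub/p_j)_{b\in B_j}$, with $0\le u<p_j$, share a
cube. Subtracting them, we obtain $\theta_j=u_j/p_j$, with $0<u_j<p_j$, such
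that
\begin{equation}\label{eq:dirichlet}
\forall b\in B_j,\qquad\|\theta_jb\|\le1/Q_j.
\end{equation}

Let $L(x):=\log_2\log_2x$ and $\varphi(t):=\max\{0,\min\{1,t-3,6-t\}\}$. The
function $\varphi$ is $1$-Lipschitz, vanishes outside $(3,6)$, and equals $1$
on $[4,5]$. For $x\ge2$ and $m\in\NN$, define
$$
f_x(m):=2\sum_{j\ge1}\varphi(L(x)-j)\,\|\theta_jm\|.
$$
This sum has at most three nonzero terms, so
\begin{equation}\label{eq:lip}
|f_x(m)-f_y(m)|\le6\,|L(x)-L(y)|.
\end{equation}
Finally, set $f(1):=0$ and $f(m):=f_m(m)$ for $m\ge2$.

\begin{lem}\label{lem:equi}
If $I\subseteq\mathbb{R}/\ZZ$ is an arc of length $|I|$, then
$\{m\in\NN:f(m)\bmod1\in I\}$ has density $|I|$.
\end{lem}

\begin{proof}
Let $n$ be large, and let $q$ be the product of the $p_j$ with $j<L(n)-3$.
Since $p_j<2^{2^{j+1}}$, we have $q\le2^{2^{L(n)-1}}=\sqrt n$. Pick $i$ with
$L(n)-i\in[4,5]$, and split the integers in $[n,n+q)$ into residue classes
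modulo $q/p_i$. On each class, $f_n(m)$ is a constant plus $2\|\theta_im\|$,
and $u_im$ runs once through the residues modulo $p_i$. Thus $2\|\theta_im\|$
takes the value $0$ once and each of the values
$2/p_i,4/p_i,\ldots,(p_i-1)/p_i$ twice. It follows that the proportion of
$m\in[n,n+q)$ with $f_n(m)\bmod1\in I$ is $|I|+O(1/p_i)$, uniformly in $I$.

As $n\to\infty$, we have $p_i\to\infty$, and \eqref{eq:lip} gives
$f(m)=f_n(m)+o(1)$ uniformly on $[n,n+q)$. So the corresponding proportion for
$f$ is $|I|+o(1)$. The lemma follows on tiling the large integers with
consecutive intervals of this form, since $q=o(n)$.
\end{proof}

Define $A:=\{m\in\NN:f(m)\bmod1\in[0,\alpha]\}$. Then $1\in A$, and
$\dd(A)=\alpha$ by Lemma \ref{lem:equi}. As $A+B$ contains a translate of $A$,
we have $\underline{\dd}(A+B)\ge\alpha$.

For the opposite bound, consider the sums $m=a+b\le N$ with $a\in A$ and
$b\in B$. At most $B(N)N/\log N=o(N)$ of them have $a\le N/\log N$. For the
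others, $L(m)-L(a)=o(1)$ uniformly as $N\to\infty$. Moreover, each index $j$
contributing to $f_m$ satisfies $j>L(m)-6$, so that $b\in B_j$. By
\eqref{eq:dirichlet} and \eqref{eq:lip},
\begin{align*}
|f(m)-f(a)|&\le|f_m(m)-f_m(a)|+|f_m(a)-f_a(a)|\\
&\le6\max_{j>L(m)-6}Q_j^{-1}+6\,(L(m)-L(a))=o(1).
\end{align*}
Hence, for any fixed $\varepsilon>0$ and all large $N$, these sums $m$ satisfy
$f(m)\in[-\varepsilon,\alpha+\varepsilon]+\ZZ$. Lemma \ref{lem:equi} now gives
$\overline{\dd}(A+B)\le\alpha+2\varepsilon$, and the theorem follows. \qed

\section{Proof of Theorem \ref{thm:counter}}

We keep the inductive scheme of \cite[Section 8]{Leo}, but replace its random
blocks with periodic ones. They come from the next lemma, a well-known
consequence of the expansion of random Cayley graphs, see Alon and Roichman
\cite{AR}. We include the standard proof.

\begin{lem}\label{lem:expander}
Given $\delta\in(0,1)$ and an integer $m\ge2$, there is a nonempty set
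$D\subseteq\ZZ/m\ZZ$ with at most $k:=\lceil8\delta^{-2}\log(4m)\rceil$
elements such that $|F+D|\ge(1-\delta)m$ for every $F\subseteq\ZZ/m\ZZ$ with
$|F|\ge\delta m$.
\end{lem}

\begin{proof}
Choose $d_1,\ldots,d_k\in\ZZ/m\ZZ$ uniformly and independently, and let
$\mu(\chi):=\frac1k\sum_i\chi(d_i)$ for each character $\chi$. By Hoeffding's
inequality \cite{Hoe}, the average of $k$ independent variables with mean zero
and values in $[-1,1]$ has absolute value at least $t$ with probability at
most $2e^{-kt^2/2}$. Apply this with $t=\delta/2$ to the real and imaginary
parts of each nontrivial character. Since $4(m-1)e^{-k\delta^2/8}<1$, some
choice of the $d_i$ has $|\mu(\chi)|\le\delta$ for all nontrivial $\chi$.

Let $D:=\{d_1,\ldots,d_k\}$, let $G$ be the complement of $F+D$, and write
$\chi(X):=\sum_{x\in X}\chi(x)$. Orthogonality of characters gives
$\sum_\chi\chi(F)\mu(\chi)\overline{\chi(G)}=0$. Isolating the trivial
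character, and using Cauchy--Schwarz and Parseval on the others, we get
$|F||G|\le\delta m\sqrt{|F||G|}$. Thus $|F||G|\le\delta^2m^2$, and so
$|G|\le\delta m$.
\end{proof}

Start with $B_1:=\{1\}$. For $j\ge2$, given the finite set $B_{j-1}$, let
$\delta_j:=1/(j|B_{j-1}|)$. Take an integer $m_j>\max B_{j-1}$, let $D_j$ be
given by Lemma \ref{lem:expander} for $\delta_j$ and $m_j$, and set
$$
B_j:=B_{j-1}\cup\{n\in\NN:m_j<n\le jm_j,\ n\bmod m_j\in D_j\}.
$$
We have $|B_j|=O(\log m_j)$, with an implied constant depending only on $j$
and $|B_{j-1}|$. So we can take $m_j$ large enough that
$|B_j|\le\omega(x)\log x$ for all $x\ge m_j$. The set $B:=\bigcup_jB_j$ is
infinite, and $B(x)\le|B_j|\le\omega(x)\log x$ whenever $m_j\le x\le m_{j+1}$.

Suppose that $\underline{\dd}(A+B)>0$, and let $F_j:=A\cap[1,m_j]$. For large
$j$,
$$
m_j/j\le(A+B)(m_j)\le|F_j|\,B(m_j)=|F_j|\,|B_{j-1}|,
$$
so $F_j$ occupies at least $\delta_jm_j$ residue classes modulo $m_j$. If the
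residue of an integer $n\in(2m_j,jm_j]$ belongs to $F_j+D_j$, then $n-a\in B_j$
for some $a\in F_j$. By the choice of $D_j$, we obtain
$$
(A+B)(jm_j)\ge(j-2)(1-\delta_j)\,m_j.
$$
Dividing by $jm_j$ and letting $j\to\infty$ gives $\overline{\dd}(A+B)=1$. \qed

\end{document}
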